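\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thmm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thmm]{Definition}

\begin{document}

\begin{center}
{\Large\bf A short proof of the quantum Galois correspondence\\[2pt]
for compact Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the Dong--Mason Galois correspondence
for a compact Lie group acting on a simple vertex operator algebra. It uses
neither Schur--Weyl duality nor the Peter--Weyl theorem.
\end{abstract}

\section{Introduction}

Let $V$ be a simple vertex operator algebra (VOA) over $\C$, and let
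$G\le \mathrm{Aut}(V)$ be a compact Lie group acting continuously. Finite groups
are allowed. The fixed points of a closed subgroup $H$ form a sub VOA $V^H$
between $V^G$ and $V$, and quantum Galois theory asks which intermediate sub
VOAs arise in this way.

The question was raised by Dong and Mason \cite{DM1}. With Li they proved a
duality of Schur--Weyl type between $G$ and $V^G$ \cite{DLM}. On that basis
Hanaki, Miyamoto and Tambara settled the case of finite groups \cite{HMT}, and
Dong and Mason that of compact Lie groups \cite{DM2}. Dong, Ren and Yang extended
the finite case to vertex algebras of countable dimension \cite{DRY}. Recently
Carpi, Gaudio and Giorgetti used tensor categories and algebraic group actions
to obtain a correspondence for complex reductive groups, which they compare with
that of \cite{DM2}; see Corollary 4.13 and Theorem 4.16 of \cite{CGG}.

Our aim is a simpler proof of the main theorem of \cite{DM2}. To state it, write
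the decomposition of the $G$-module $V$ into isotypic components as
\begin{equation}\label{iso}
V=\bigoplus_{\lambda}W_\lambda\otimes V_\lambda,
\qquad V_\lambda=\Hom_G(W_\lambda,V),
\end{equation}
where the $W_\lambda$ are the inequivalent simple unitary $G$-modules. A sub VOA
$U\supset V^G$ has the form
\begin{equation}\label{shape}
U=\bigoplus_\lambda R_\lambda\otimes V_\lambda
\end{equation}
with subspaces $R_\lambda\subset W_\lambda$. (We need this only to make sense of
the next definition, and we check it at the end of Section 2.)

\begin{de}[\cite{DM2}]
The sub VOA $U$ is \emph{orthogonally complemented} if
$U^c=\bigoplus_\lambda R_\lambda^\perp\otimes V_\lambda$ is a $U$-submodule of $V$.
\end{de}

\begin{thmm}[\cite{DM2}, \cite{HMT}]\label{main}
For $V$ and $G$ as above, the following hold.

(A) The map $H\mapsto V^H$ is a bijection from the closed subgroups of $G$ onto
the simple, orthogonally complemented sub VOAs of $V$ containing $V^G$.

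(B) If $G$ is finite, it is a bijection from the subgroups of $G$ onto all sub
VOAs of $V$ containing $V^G$.
\end{thmm}

The proof in \cite{DM2} uses Schur--Weyl duality and the Peter--Weyl
decomposition to turn the spaces $R_\lambda$ into an algebra of functions on $G$.
It then analyses the pairings between $R_\lambda$ and $R_{\lambda^*}$, using
both hypotheses on $U$, to show that this algebra is closed under complex
conjugation.

We avoid these steps. Let $H$ be the subgroup fixing $U$ pointwise, and let
$w\in V^H$ be orthogonal to $U$ for an invariant hermitian form. We show directly
that the function $g\mapsto(gw,w)$ is orthogonal to every product $s\bar t$ with
$s,t$ matrix coefficients of vectors in $U$. The span of these products is closed
under conjugation \emph{by construction}, so it is dense in $C(G/H)$, and $w=0$.
The integral formula behind this argument also yields (B) and the injectivity of
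$H\mapsto V^H$. The simplicity of $U$ is never used.

Several ingredients are borrowed. Passing from products in $V$ to pointwise
products of functions is the idea of \cite{HMT}, and the use of the
Stone--Weierstrass theorem comes from \cite{DM2}. Our integral formula combines
Schur's classical proof of the orthogonality relations with the averaging of
modes found in \cite{DLM} and \cite{DRY}. The two lemmas of Section 2 are known,
and we prove them in full. Beyond the basic properties of VOAs, we rely only on
Haar measure and the theorems of Jacobson and Stone--Weierstrass.

\section{Two facts about matrix coefficients}

For VOA notation see \cite{LL}. Thus $V=\bigoplus_{n\in\Z}V_n$ has vacuum $\vac$
and vertex operators $Y(v,z)=\sum_n v_nz^{-n-1}$. Each $V_n$ is a
finite-dimensional $G$-module, and $g(u_nv)=(gu)_n(gv)$ for $g\in G$. Simplicity
means that $V$ is irreducible under the modes $v_n$.

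Give each $V_\lambda$ a positive definite hermitian form for which its
homogeneous subspaces are orthogonal. Through (\ref{iso}) we obtain a positive
definite, $G$-invariant hermitian form $(\cdot,\cdot)$ on $V$, linear in the
first variable, for which the $V_n$ are orthogonal. A sub VOA $U\supset V^G$
contains the conformal vector and is therefore graded. Hence
\[
V=U\oplus U^\perp,\qquad U^c=U^\perp .
\]
Integrals over a closed subgroup $K\le G$ are taken with respect to its
normalized Haar measure. The orthogonal projection of $V$ onto $V^K$ is
\[
E_Kv=\int_K gv\,dg=\int_K g^{-1}v\,dg .
\]

For subspaces $M,N\subset V$ put
\begin{align*}
M\cdot N&=\mathrm{span}\{x_ny\mid x\in M,\ y\in N,\ n\in\Z\},\\
F(M)&=\mathrm{span}\{\,g\mapsto (gx,a)\mid x\in M,\ a\in V\}.
\end{align*}
So $F(M)$ is a subspace of the algebra $C(G)$ of continuous functions on $G$.
The two facts that we need are these.

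\begin{prop}\label{key}
(a) $F(M)F(N)\subset F(M\cdot N)$ for all subspaces $M,N\subset V$.

(b) Given $x,y,a,b\in V$, there are finitely many $v^i\in V$ and $n_i\in\Z$ such
that, for every closed subgroup $K\le G$,
\begin{equation}\label{int}
\int_K (gx,a)\,\overline{(gy,b)}\,dg=\sum_i\bigl((E_Kv^i)_{n_i}x,\,y\bigr).
\end{equation}
\end{prop}

We prepare the proof with two lemmas. The first goes back to
\cite[Proposition 4.1]{DM1} and \cite[Lemma 2.2]{DLM}, and the second to
\cite[Lemma 3.1]{DM1}; our arguments are essentially those of
\cite[Sections 2 and 3]{DRY}. Both come from weak associativity
\cite[Section 3.3]{LL}: for $a,b,c\in V$ and all large $l$,
\begin{equation}\label{assoc}
(z_0+z_2)^l\,Y(a,z_0+z_2)Y(b,z_2)c=(z_0+z_2)^l\,Y(Y(a,z_0)b,z_2)c,
\end{equation}
where powers of $z_0+z_2$ are expanded in nonnegative powers of $z_2$.

\begin{lem}\label{dens}
If $X\subset V$ is a finite-dimensional subspace, then every linear map
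$T:X\to V$ is the restriction of a finite sum of modes $\sum_i v^i_{n_i}$.
\end{lem}

\begin{proof}
Let $x^1,\dots,x^d$ be a basis of $X$, let $w=(x^1,\dots,x^d)\in V^{\oplus d}$,
and let $N$ be the span of all $v_nw$. It suffices to show that
$N=V^{\oplus d}$, for then $N$ contains $(Tx^1,\dots,Tx^d)$.

First, $N$ is a submodule. Otherwise there are $a,b\in V$ and a largest $m$ such
that $Y(a,z_0)b_mw\not\equiv0$ modulo $N$. Apply (\ref{assoc}) componentwise with
$c=w$ and reduce modulo $N$. The right side vanishes, while the coefficient of
$z_2^{-m-1}$ on the left is $z_0^lY(a,z_0)b_mw$. This is a contradiction.

Next, an endomorphism of the irreducible module $V$ commutes with $L(0)$. It
therefore has an eigenvector in some $V_n$, and so is a scalar. Jacobson's
density theorem \cite[XVII, Theorem 3.2]{L} now says that the algebra generated
by the modes carries the linearly independent vectors $x^1,\dots,x^d$ to any $d$
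prescribed vectors. In other words, $w\in N$ generates $V^{\oplus d}$.
\end{proof}

\begin{lem}\label{inj}
The linear map $x\otimes y\mapsto Y(x,z)y$ is injective on $V\otimes V$.
\end{lem}

\begin{proof}
Suppose that $\sum_jY(x^j,z)y^j=0$ with the $x^j$ linearly independent. Let
$a\in V$ and sum (\ref{assoc}) over the pairs $(b,c)=(x^j,y^j)$. The left side
is zero. If $\sum_jY(a_mx^j,z_2)y^j$ were nonzero for some $m$, then for the
largest such $m$ the coefficient of $z_0^{-m-1}$ on the right would be $z_2^l$
times this nonzero series. Hence all these sums vanish, and by Lemma \ref{dens}
we get $\sum_jY(Tx^j,z)y^j=0$ for every linear map $T$. Taking
$Tx^j=\delta_{jk}\vac$ gives $y^k=0$ for each $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $x,y,a,b\in V$ and a finite-dimensional $G$-submodule $X$ containing $x$ and
$y$.

(a) By Lemma \ref{inj}, the linear functionals $u\otimes v\mapsto(u_nv,e)$ on
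$X\otimes X$, for $n\in\Z$ and $e\in V$, have zero common kernel. So they span
the dual space, and $u\otimes v\mapsto(u,a)(v,b)$ is a finite sum of them.
Evaluation at $gx\otimes gy$ gives
\[
(gx,a)(gy,b)=\sum_j\bigl(g(x_{m_j}y),e^j\bigr),
\]
with $m_j$ and $e^j$ independent of $g$. If $x\in M$ and $y\in N$, this function
lies in $F(M\cdot N)$.

(b) By Lemma \ref{dens}, the map $u\mapsto(u,a)b$ agrees on $X$ with some
$\sum_iv^i_{n_i}$. Then
\[
(gx,a)\,\overline{(gy,b)}=\sum_i(v^i_{n_i}gx,\,gy)
=\sum_i\bigl((g^{-1}v^i)_{n_i}x,\,y\bigr).
\]
Integrating over $K$ gives (\ref{int}).
\end{proof}

For completeness we also verify (\ref{shape}). Let $T\in\End_G(V)$ and $u\in U$,
and write $T=\sum_iv^i_{n_i}$ on the span of $Gu$. Then
$Tu=\int_Gg^{-1}Tgu\,dg=\sum_i(E_Gv^i)_{n_i}u\in U$. So $U$ is stable under each
algebra $1\otimes\End(V_\lambda)$, acting as zero on the other summands of
(\ref{iso}), and this is equivalent to (\ref{shape}).

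\section{Proof of Theorem \ref{main}}

Let $Z$ be a compact Hausdorff space, and let $S$ be a subalgebra of $C(Z)$ which
contains the constants and separates points. The products $s\bar t$ with
$s,t\in S$ span an algebra containing $S$ and closed under conjugation. By the
Stone--Weierstrass theorem, their span is uniformly dense in $C(Z)$. If $Z$ is
finite, then already $S=C(Z)$, by Lagrange interpolation.

Every sub VOA $U$ provides such a pair:
\begin{equation}\label{pair}
S=F(U),\qquad Z=G/G_U,\qquad\text{where } G_U=\{g\in G\mid gu=u\text{ for all }u\in U\}.
\end{equation}
Indeed, $G_U$ is a closed subgroup, and $F(U)$ is an algebra by Proposition
\ref{key}(a). It contains the constants because $\vac\in U$. Finally, all
functions in $F(U)$ agree at $g$ and $g'$ if and only if $gu=g'u$ for all
$u\in U$, that is, if and only if $gG_U=g'G_U$.

We start with injectivity. Let $H,K$ be closed subgroups with $V^H=V^K$. Then
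$E_H=E_K$, so (\ref{int}) gives $\int_Hs\bar t=\int_Ks\bar t$ for all
$s,t\in F(V)$. Since $G_V=1$, these products span a dense subspace of $C(G)$. The
Haar measures of $H$ and $K$ are therefore equal as measures on $G$. Comparing
supports, we find that $H=K$.

\begin{lem}\label{image}
For every closed subgroup $H\le G$, the sub VOA $V^H$ is simple and orthogonally
complemented.
\end{lem}

\begin{proof}
Let $x,y\in V^H$ with $x\neq0$. By Lemma \ref{dens} we can write
$y=\sum_iv^i_{n_i}x$, and applying $E_H$ gives $y=\sum_i(E_Hv^i)_{n_i}x$. Thus
$V^H$ is simple. The modes of $V^H$ commute with $H$, so they preserve
$\ker E_H=(V^H)^\perp$.
\end{proof}

Surjectivity, in both (A) and (B), is the content of the last lemma.

\begin{lem}\label{onto}
Let $U\supset V^G$ be a sub VOA and let $H=G_U$. If $G$ is finite or $U$ is
orthogonally complemented, then $U=V^H$.
\end{lem}

\begin{proof}
In (\ref{int}) take $K=G$, $x\in U$ and $y\in U^\perp$. Since
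$E_Gv^i\in V^G\subset U$, the right side is zero. Thus
\begin{equation}\label{orth}
F(U)\perp F(U^\perp)\quad\text{in }L^2(G).
\end{equation}
As $U\subset V^H$ and $V=U\oplus U^\perp$, we need only show that each
$w\in V^H\cap U^\perp$ is zero. The function $f(g)=(gw,w)$ lies in $F(U^\perp)$,
and also in $C(G/H)$ because $H$ fixes $w$.

If $G$ is finite, then $C(G/H)=F(U)$ by (\ref{pair}), and (\ref{orth}) gives
$f\perp f$.

If $U$ is orthogonally complemented, let $s,t\in F(U)$. Proposition \ref{key}(a)
gives $tf\in F(U\cdot U^\perp)\subset F(U^\perp)$, so by (\ref{orth})
\[
\int_G (s\bar t)\,\bar f=\int_G s\,\overline{tf}=0 .
\]
By (\ref{pair}), the products $s\bar t$ span a dense subspace of $C(G/H)$. So
again $f\perp f$.

In both cases the continuous function $f$ vanishes, and $(w,w)=f(1)=0$.
\end{proof}

Theorem \ref{main} is now proved.

\section{Further comments}

The argument gives a little more than was stated. The Lie structure of $G$ played
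no role, so Theorem \ref{main} holds for every compact Hausdorff group acting
faithfully and continuously by automorphisms. Moreover, Lemmas \ref{onto} and
\ref{image} show that an orthogonally complemented sub VOA containing $V^G$ is
automatically simple. The word ``simple'' may therefore be deleted from (A).

Dong and Mason expected that the other condition, orthogonal complementation,
could be deleted. It cannot. This is in line with \cite{CGG}, where simple
intermediate sub VOAs correspond to reductive subgroups of a complex group, and
we claim no novelty for the following illustration.

Let $V$ be the lattice VOA of the root lattice $A_1$ (see \cite{LL}). Its weight
one space is $\mathfrak{sl}_2(\C)$. Exponentiating zero modes gives an action of
$PSL_2(\C)$ on $V$ which is the adjoint action in weight one. Take $G=PSU(2)$,
with diagonal torus $D$. A vector in $V^G$ is annihilated by $\mathfrak{su}(2)$,
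hence by $\mathfrak{sl}_2(\C)$, and so is fixed by $PSL_2(\C)$. Choose
$k\in PSL_2(\C)$ conjugating $\mathrm{diag}(1,-1)$ to
\[
y=\begin{pmatrix}1&1\\0&-1\end{pmatrix}.
\]
Then $U=kV^D$ is a simple sub VOA containing $V^G$, and its weight one space is
$\C y$. For any $H\le G$, the weight one space of $V^H$ is the centralizer of a
set of unitary matrices, so it is closed under conjugate transposition. The line
$\C y$ is not. Hence $U$ is not of the form $V^H$ with $H\le G$, and by Lemma
\ref{onto} it is not orthogonally complemented.

\end{document}
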